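\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrma}{Theorem A}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathrm{Re}\,}
\def\I{\mathrm{Im}\,}

\title{Zeros of $\zeta'(s)$ and the nearest-zero approximation to
$\zeta'/\zeta$, without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the zero of $\zeta$ nearest to $s=\sigma+it$, and let
$\beta'+i\gamma'$ run over the zeros of $\zeta'$. Assuming the Riemann
hypothesis, Ki showed that $\liminf(\beta'-1/2)\log\gamma'\neq0$ exactly when
$\zeta'(s)/\zeta(s)=1/(s-\rho)+O(\log t)$ near the critical line. We determine
the order of the error in this formula unconditionally, at every scale and in
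the whole strip. For any locally regular $\psi(t)\geqslant\log t$, the error is
$O(\psi(t))$ in $-1\leqslant\sigma\leqslant2$ if and only if
$$|\beta'-1/2|\gg\frac{\log\gamma'}{\psi(\gamma')^2}$$
and each zero of $\zeta$ off the critical line, if there is one, is at distance
$\gg1/\psi$ from the other zeros of $\zeta\zeta'$. With no condition on zeros
off the line, we obtain the formula near each zero on the line. We also remove
the Riemann hypothesis from Zhang's theorem that a small gap between critical
zeros forces a nearby zero of $\zeta'$.
\end{abstract}

\section{Introduction}

By a theorem of A. Speiser \cite{Sp}, the Riemann hypothesis (RH) holds
precisely when $\zeta'(s)$ has no nonreal zero to the left of the critical
line. It is therefore natural to ask how close to that line the zeros of
$\zeta'(s)$ can come.

We write $s=\sigma+it$, and we denote nonreal zeros of $\zeta$ and $\zeta'$ by
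$\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$. A zero $\rho$ is
\emph{critical} if $\beta=1/2$. All conditions below refer to sufficiently
large $t$, $\gamma$ and $\gamma'$.

K. Soundararajan \cite{So} conjectured that under RH each of the following
statements implies the other:

\smallskip
(i) $\liminf(\beta'-1/2)\log\gamma'=0$;

(ii) $\liminf(\gamma^+-\gamma)\log\gamma=0$, where $\gamma<\gamma^+$ are
consecutive ordinates of critical zeros.
\smallskip

Under RH, Y. Zhang \cite{Zh} proved that (ii) implies (i). F. Ge \cite{Ge}
refined this: for small $v$, a gap shorter than $v/\log\gamma$ produces a zero
$\rho'$ with $\beta'-1/2<v^2/(4\log\gamma)$. In the other direction,
M. Z. Garaev and C. Y. Y{\i}ld{\i}r{\i}m \cite{GY} showed under RH that
$\liminf(\beta'-1/2)\log\gamma'(\log\log\gamma')^2=0$ implies (ii), if a
multiple zero is counted as a gap of length $0$. Statistical converses are due
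to D. W. Farmer and H. Ki \cite{FK} and to M. Radziwi{\l}{\l} \cite{Ra}. An
exact criterion for the failure of (i) was found by Ki \cite[Theorem 1]{Ki}.

\begin{thrma}
Assume RH. Then $\liminf(\beta'-1/2)\log\gamma'\neq0$ if and only if, for each
$c>0$,
$$\frac{\zeta'}{\zeta}(s)=\frac1{s-\rho}+O(\log t)
\qquad\left(|\sigma-1/2|<c/\log t\right),$$
where $\rho$ is the zero of $\zeta$ nearest to $s$.
\end{thrma}

The proof uses RH both through Zhang's theorem and through estimates for sums
over zeros lying on one line. Moreover, the pair correlation conjecture
predicts that both conditions in Theorem A are false, and the theorem does not
then say how large the error is. We shall dispense with RH and find the order
of the error, whatever it may be.

For a zero $\rho$, let $r(\rho)$ be the distance from $\rho$ to the nearest
zero of $\zeta(s)\zeta'(s)/(s-\rho)$. Thus $r(\rho)=0$ exactly when $\rho$ is
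multiple. Let $Z(t)=e^{i\theta(t)}\zeta(1/2+it)$ be Hardy's function, and let
$\tau$ denote a real zero of $Z'$. For a positive function $\psi$ we consider
the condition
\begin{equation}
r(\rho)\gg1/\psi(\gamma)\quad\text{for every zero $\rho$ with $\beta\neq1/2$},
\tag{S}
\end{equation}
which is empty under RH.

\begin{thrm}\label{t:main}
Let $\psi(t)\geqslant\log t$, and suppose that $\psi(u)\ll\psi(t)$ whenever
$|u-t|\leqslant1$. Then the following are equivalent:

{\rm(1)} $|\beta'-1/2|\gg\psi(\gamma')^{-2}\log\gamma'$ for every $\rho'$, and
{\rm(S)} holds;

{\rm(2)} uniformly for $-1\leqslant\sigma\leqslant2$, with $\rho$ a zero of
$\zeta$ nearest to $s$,
\begin{equation}\label{e:main}
\frac{\zeta'}{\zeta}(s)=\frac1{s-\rho}+O(\psi(t));
\end{equation}

{\rm(3)} formula \eqref{e:main} holds on the line $\sigma=1/2$, and {\rm(S)}
holds;

{\rm(4)} $|\gamma-\tau|\gg1/\psi(\gamma)$ for every critical zero $1/2+i\gamma$
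and every $\tau$, and {\rm(S)} holds.
\end{thrm}

When several zeros are nearest to $s$, the choice among them is immaterial by
continuity. Note that (S) is a consequence of (2), so it is a part of the
criterion rather than a hypothesis of the theorem.

Theorem A follows on assuming RH and taking $\psi(t)=\log t$. The result of
Garaev and Y{\i}ld{\i}r{\i}m quoted above follows on taking
$\psi(t)=\log t\log\log t$, since \eqref{e:landau} below gives (2) with this
$\psi$ when the zeros are critical, simple and $\gg1/\log t$ apart.
Theorem \ref{t:local} in Section 2 is a local form of Theorem \ref{t:main},
with absolute constants. It gives the following.

\begin{co}\label{co:rh}
Assume RH. Put
$$\delta=\liminf(\beta'-1/2)\log\gamma',\qquad
\lambda=\liminf|\gamma-\tau|\log\gamma,$$
$$\kappa=\limsup_{t\to\infty}\frac1{\log t}\sup_{-1\leqslant\sigma\leqslant2}
\left|\frac{\zeta'}{\zeta}(s)-\frac1{s-\rho}\right|,$$
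where $\rho$ is nearest to $s$. Then
$1+\kappa\asymp1+\delta^{-1/2}\asymp1+\lambda^{-1}$, with absolute constants
and with infinite values allowed.
\end{co}

In particular, Soundararajan's equivalence is true if the gaps between zeros of
$Z$ in (ii) are replaced by the distances between zeros of $Z$ and zeros of
$Z'$.

The square root in Corollary \ref{co:rh} has precedents. Under RH,
Soundararajan \cite[Lemma 2.1]{So} proved
$|\rho'-\rho|^2\gg(\beta'-1/2)/\log\gamma'$. Reverse inequalities appear under
spacing assumptions in \cite{FK}, and for most members of a large set of zeros
in \cite{Ra}. The closest unconditional result we know is
\cite[Theorem 1]{GY}. It states that either the distance from $\gamma'$ to the
nearest ordinate, or the span of some three consecutive ordinates in
$[\gamma'-1,\gamma'+1]$, is $O\big((|\beta'-1/2|/\log\gamma')^{1/2}\big)$. This
is related to the easier implication (2) $\Rightarrow$ (1).

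We next ask what remains when nothing is known about zeros off the line. The
following theorem concerns a single critical zero.

\begin{thrm}\label{t:single}
There is an absolute constant $c>0$ with the following property. Let
$\rho=1/2+i\gamma$ be a zero of $\zeta$ with $\gamma$ large, let
$0<a\leqslant1/\log\gamma$, and suppose that $\zeta'(s)\neq0$ for $|s-\rho|<a$.
Put $b=ca\big(\log\frac2{a\log\gamma}\big)^{-2}$. Then
$$\frac{\zeta'}{\zeta}(s)=\frac1{s-\rho}+O\left(\frac1b\right)
\qquad(|s-\rho|\leqslant b),$$
and no other critical zero lies within distance $ca$ of $\rho$.
\end{thrm}

The last assertion removes RH from Zhang's theorem, although our constants,
unlike his, are not explicit. S. Feng \cite{Fe} had removed RH from the
corresponding statement about positive proportions of zeros.

\begin{co}\label{co:zhang}
There are absolute constants $\alpha,C>0$ such that, if $\gamma$ is large and
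$\gamma^+-\gamma<\alpha/\log\gamma$, then $\zeta'$ has a zero within distance
$C(\gamma^+-\gamma)$ of $1/2+i\gamma$. Hence {\rm(ii)} implies
$\liminf|\beta'-1/2|\log\gamma'=0$ unconditionally.
\end{co}

\begin{co}\label{co:off}
Suppose only that $\liminf|\beta'-1/2|\log\gamma'\neq0$. Then, uniformly for
$-1\leqslant\sigma\leqslant2$,
$$\frac{\zeta'}{\zeta}(s)=\frac1{s-\rho}+{\sum}^*\frac1{s-\tilde\rho}
+O\left(\log t+{\sum}^*\min\left(\log t,\frac1{|\tilde\beta-1/2|}\right)\right),$$
where $\rho$ is a critical zero nearest to $s$, and $\sum^*$ is over the zeros
$\tilde\rho=\tilde\beta+i\tilde\gamma$ with $\tilde\beta\neq1/2$ and
$|\tilde\gamma-t|\leqslant1$.
\end{co}

When $\psi$ grows faster than $\log t$, conditions (1) and (4) can be compared
with explicit constants.

\begin{thrm}\label{t:const}
Suppose that $\psi(t)/\log t\to\infty$, that $\psi(u)\sim\psi(t)$ uniformly for
$|u-t|\leqslant1$, and that $r(\rho)\psi(\gamma)\to\infty$ along any infinite
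sequence of zeros off the critical line. Put
$$\delta_\psi=\liminf\frac{|\beta'-1/2|\,\psi(\gamma')^2}{\log\gamma'},\qquad
\lambda_\psi=\liminf|\gamma-\tau|\,\psi(\gamma),$$
where $\gamma$ runs over ordinates of critical zeros. Then
$$\frac2{\pi^2}\lambda_\psi^2\leqslant\delta_\psi\leqslant\frac12\lambda_\psi^2.$$
\end{thrm}

Both constants are attained in the limiting problem to which the proof reduces;
see Section 4.

We do not prove (i), nor that (i) implies (ii). Towards (ii), A. Bondarenko and
W. Heap \cite{BH} have recently shown under RH that
$\liminf(\gamma^+-\gamma)\log\gamma\leqslant\pi$. We also do not know whether
the first half of (1) implies (S); Theorem \ref{t:single} and Corollary
\ref{co:off} are what we can prove without (S).

\section{Proof of Theorem 1 and Corollary 1}

Write $F=\zeta'/\zeta$ and $R(s)=F(s)-1/(s-\rho)$, where $\rho$ is a zero
nearest to $s$. Sums over zeros count multiplicity. We use only the following
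classical facts, none of which depends on RH.

\begin{prop}\label{p:facts}
For large $t$ there are $O(\log t)$ zeros with $|\gamma-t|\leqslant1$. For
$-1\leqslant\sigma\leqslant2$ we have
\begin{equation}\label{e:landau}
F(s)=\sum_{|\gamma-t|\leqslant1}\frac1{s-\rho}+O(\log t),\qquad
F''(s)=\sum_\rho\frac2{(s-\rho)^3}+O(1).
\end{equation}
On the critical line,
\begin{equation}\label{e:line}
F(1/2+it)=-\theta'(t)-i\frac{Z'}{Z}(t),\qquad \theta'(t)=\frac12\log t+O(1).
\end{equation}
\end{prop}

See \cite[Theorems 9.2 and 9.6(A), (2.12.7) and \S4.17]{Ti}.

Let $T$ be large and $L=\log T$. For $h=1/2$ and $h=1$ define
\begin{align*}
E_h&=L+\sup\{|R(s)|:\ |t-T|\leqslant h,\ -1\leqslant\sigma\leqslant2\},\\
S_h&=L+\max\{1/r(\rho):\ |\gamma-T|\leqslant h,\ \beta\neq1/2\},\\
U_h&=S_h+\max\{1/|\gamma-\tau|:\ |\gamma-T|\leqslant h,\ Z(\gamma)=Z'(\tau)=0\},\\
V_h&=S_h+\max\{(L/|\beta'-1/2|)^{1/2}:\ |\gamma'-T|\leqslant h\}.
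\end{align*}
An empty maximum is $0$, and infinite values are allowed.

\begin{thrm}\label{t:local}
For all large $T$, with absolute implied constants,
$$E_{1/2}\ll\min(U_1,V_1)\qquad\text{and}\qquad\max(U_{1/2},V_{1/2})\ll E_1.$$
\end{thrm}

We need three propositions. The first bounds $R$ near a zero, and the second
spreads this bound over the strip. The third describes $F$ near a critical zero
on a scale much smaller than $1/L$. The use of Rouch\'e's theorem in the first
follows an idea in \cite[proof of Theorem 4]{Ki}. We apply it to a quadratic
approximation, because $\sum|s-\rho|^{-3}$ converges for a separated set in the
plane.

\begin{prop}\label{p:near}
Let $\rho_0$ be a zero with $|\gamma_0-T|\leqslant1$, let $0<h\leqslant1$, and
let $0<a\leqslant h/L$. Suppose that $r(\rho)\geqslant a$ whenever
$|\gamma-\gamma_0|\leqslant h$. Then
$$F(s)=\frac1{s-\rho_0}+O\left(\frac1a\right)\qquad(|s-\rho_0|\leqslant a/2).$$
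\end{prop}

\begin{proof}
Put $H(s)=F(s)-1/(s-\rho_0)$. If $|s-\rho_0|\leqslant a/2$ and
$\rho\neq\rho_0$, then $|s-\rho|\geqslant|\rho-\rho_0|/2$. The zeros with
$|\gamma-\gamma_0|\leqslant h$ are simple and at least $a$ apart, so $O(4^j)$ of
them lie within $2^ja$ of $\rho_0$. We treat the other zeros by the counting
bound in Proposition \ref{p:facts}. Then \eqref{e:landau} gives
$$H''(s)\ll\sum_{j\geqslant0}\frac{4^j}{(2^ja)^3}+\frac L{h^3}\ll\frac1{a^3}.$$
By Taylor's theorem there are complex numbers $u_1,u_2$ with
$|u_1|\geqslant|u_2|$ such that, for $|z|\leqslant1/2$,
\begin{equation}\label{e:quad}
azF(\rho_0+az)=1+azH(\rho_0+az)=(1-u_1z)(1-u_2z)+O(|z|^3).
\end{equation}
The left side has no zero in this disc, since $r(\rho_0)\geqslant a$.

Suppose that $|u_1|$ is large. One of the radii $x=2/|u_1|$ and $x=8/|u_1|$
satisfies $|u_2|x\notin(1/2,2)$. On that circle the quadratic has modulus at
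least $1/2$, while the error is $O(|u_1|^{-3})$. By Rouch\'e's theorem the left
side of \eqref{e:quad} vanishes inside the circle, which is impossible. Hence
$u_1,u_2\ll1$, and \eqref{e:quad} gives $H\ll1/a$.
\end{proof}

To localize, we set
$$w(t)=\max(0,1-|t-T|),\qquad P(s)=\sum_\rho\frac{w(\gamma)}{s-\rho}.$$
The function $P$ is rational and vanishes at infinity. We have
$|w(\gamma)-w(t)|\leqslant|s-\rho|$, and there are $O(L)$ zeros with
$|\gamma-T|\leqslant3$. Therefore, for $|t-T|\leqslant2$ and
$-1\leqslant\sigma\leqslant2$,
\begin{equation}\label{e:cut}
P(s)=w(t)\sum_{|\gamma-T|\leqslant3}\frac1{s-\rho}+O(L)=w(t)F(s)+O(L).
\end{equation}

\begin{prop}\label{p:max}
Suppose that the zeros with $|\gamma-T|<1$ are simple. Let $A$ be the largest of
$L$ and the numbers $w(\gamma)/r(\rho)$ with $|\gamma-T|<1$. Then
$$w(t)R(s)\ll A\qquad(|t-T|<1,\ -1\leqslant\sigma\leqslant2).$$
\end{prop}

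\begin{proof}
Let $\rho$ be a zero with $w(\gamma)>0$, and take $h=w(\gamma)/2$ and $a=h/A$.
A zero $\tilde\rho$ with $|\tilde\gamma-\gamma|\leqslant h$ has
$w(\tilde\gamma)\geqslant h$, and so $r(\tilde\rho)\geqslant a$. Thus
Proposition \ref{p:near} applies in the disc
$$D_\rho=\{s:|s-\rho|\leqslant w(\gamma)/(4A)\}.$$
Its radius is at most $r(\rho)/4$, so these discs are disjoint, and $\rho$ is
the zero nearest to each point of $D_\rho$. Since $w(t)\leqslant2w(\gamma)$ in
$D_\rho$, the assertion holds there. Also $w(t)F(s)\ll A$ on $\partial D_\rho$.

By \eqref{e:cut} we have $P\ll A$ on every $\partial D_\rho$. The maximum
principle gives $P\ll A$ everywhere outside the discs. Using \eqref{e:cut}
again, we get $w(t)F(s)\ll A$ at the points of our rectangle outside the discs.
At such a point every zero $\rho$ satisfies
$$w(t)\leqslant w(\gamma)+|s-\rho|\leqslant(4A+1)|s-\rho|,$$
so $w(t)/|s-\rho|\ll A$ as well.
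\end{proof}

\begin{prop}\label{p:limit}
Let $\rho_k=1/2+i\gamma_k$ be a sequence of zeros with $\gamma_k\to\infty$, and
let $\epsilon_k>0$ satisfy $\epsilon_k\log\gamma_k\to0$. Put
$f_k(z)=i\epsilon_kF(\rho_k+i\epsilon_kz)$, and let $X_k$ be its set of poles.
Suppose that, in discs $|z|<Y_k$ with $Y_k\to\infty$, these poles are real, have
residue $1$ and are $\gg1$ apart, and that
\begin{equation}\label{e:fbound}
|f_k(z)|\leqslant\frac1{\dist(z,X_k)}+O(1).
\end{equation}
Then, along a subsequence, $X_k$ converges locally to a set $X\subset\mathbb R$
containing $0$, and $f_k$ converges locally uniformly off $X$ to a meromorphic
function $g$ with
\begin{equation}\label{e:gprime}
g'(z)=-\sum_{x\in X}\frac1{(z-x)^2}.
\end{equation}
The zeros of $g$ are real and simple, and there is one between any two
consecutive poles. For each zero $x_*$ of $g$ there are a zero
$\tau_k=\gamma_k+\epsilon_k(x_*+o(1))$ of $Z'$ and a unique zero
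$\rho_k'=\rho_k+i\epsilon_k(x_*+o(1))$ of $\zeta'$, and
\begin{equation}\label{e:asym}
\beta_k'-\frac12\sim\frac{\epsilon_k^2\log\gamma_k}{2|g'(x_*)|}.
\end{equation}
\end{prop}

\begin{proof}
The convergence follows from the separation of the poles, a diagonal argument
and Montel's theorem. The set $X$ is separated, and $g$ satisfies
\eqref{e:fbound} in the whole plane, with $X$ in place of $X_k$. Integrating
around small circles, we see that $g$ has a simple pole of residue $1$ at each
point of $X$.

It follows that $g'(z)+\sum_{x\in X}(z-x)^{-2}$ is entire. By Cauchy's estimate
it is bounded outside discs of a small fixed radius about the points of $X$, and
so it is bounded everywhere. On the imaginary axis both of its terms tend to $0$
at infinity. Liouville's theorem now gives \eqref{e:gprime}.

For real $x$, formula \eqref{e:line} reads
\begin{equation}\label{e:freal}
f_k(x)=\epsilon_k\frac{Z'}Z(\gamma_k+\epsilon_kx)
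-i\epsilon_k\theta'(\gamma_k+\epsilon_kx).
\end{equation}
The last term tends to $0$, so $g$ is real on $\mathbb R\setminus X$.
Integrating \eqref{e:gprime} vertically, we find
$\I g(z)=-(\I z)\sum_{x\in X}|z-x|^{-2}$. Thus the zeros of $g$ are real. They
are simple because $g'<0$ on $\mathbb R\setminus X$. Between consecutive poles
$g$ decreases from $+\infty$ to $-\infty$, and so it vanishes there.

Let $g(x_*)=0$. For large $k$ the function $\R f_k$ changes sign at a real point
$x_k\to x_*$, and $\tau_k=\gamma_k+\epsilon_kx_k$ is a zero of $Z'$ by
\eqref{e:freal}. By Hurwitz's theorem $f_k$ has exactly one zero $z_k\to x_*$.
We have
$$-i\epsilon_k\theta'(\tau_k)=f_k(x_k)-f_k(z_k)=(x_k-z_k)(g'(x_*)+o(1)).$$
Hence $\I z_k\sim-\epsilon_k\theta'(\tau_k)/|g'(x_*)|$. The zero
$\rho_k'=\rho_k+i\epsilon_kz_k$ has $\beta_k'-1/2=-\epsilon_k\I z_k$, and
\eqref{e:asym} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
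\emph{The first estimate.} If it is false, there is a sequence $T\to\infty$
along which $N=\min(U_1,V_1)$ is finite and $E_{1/2}/N\to\infty$. Since $N$ is
finite, the zeros with $|\gamma-T|\leqslant1$ are simple. Proposition
\ref{p:max} gives $E_{1/2}\ll A$, so
\begin{equation}\label{e:contra}
A/N\to\infty,\qquad\text{and in particular}\qquad A/S_1\to\infty.
\end{equation}
Therefore $A=w_0/r$, where $w_0=w(\gamma_0)$ and $r=r(\rho_0)$ for some
\emph{critical} zero $\rho_0$. Moreover $rL\to0$.

We check that Proposition \ref{p:limit} applies to $f(z)=irF(\rho_0+irz)$. For
$|z|\leqslant A/2$, the point $s=\rho_0+irz$ lies within $w_0/2$ of $\rho_0$, so
$w(t)\geqslant w_0/2$. Proposition \ref{p:max} then gives $R(s)\ll1/r$, which
implies \eqref{e:fbound}. A zero $\rho$ in this disc has
$r(\rho)\geqslant w_0/(2A)=r/2$. Hence each pole of $f$ in the disc is at
distance at least $1/2$ from all other poles and from all zeros of $f$. If such
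a zero $\rho$ is not critical, then
$|\rho-\rho_0|\geqslant r(\rho)\geqslant1/S_1$. So the poles in $|z|<A/S_1$ are
real, and all the hypotheses hold.

By the definition of $r(\rho_0)$, the function $f$ has a zero or a pole on
$|z|=1$. Passing to a further subsequence, we see that the same is true of the
limit $g$. If $g$ has a pole at $1$ or $-1$, it has a zero between that pole and
$0$. In either case $g$ has a real zero $x_*$ with $|x_*|\leqslant1$, and
$|g'(x_*)|\geqslant1$ by \eqref{e:gprime}.

For large $T$ we thus obtain zeros $\tau$ and $\rho'$ with
$$|\tau-\gamma_0|\leqslant2r,\qquad|\rho'-\rho_0|\leqslant2r,\qquad
0<\beta'-1/2\leqslant Lr^2.$$
Here $|\gamma'-T|\leqslant1-w_0+2w_0/A\leqslant1$. Consequently
$U_1\geqslant1/(2r)\geqslant A/2$ and $V_1\geqslant1/r\geqslant A$. This
contradicts \eqref{e:contra}.

\emph{The second estimate.} We may assume that $M=E_1$ is finite. Then the zeros
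with $|\gamma-T|<1$ are simple. We claim that
\begin{equation}\label{e:rlower}
r(\rho)\geqslant1/M\qquad(|\gamma-T|\leqslant1/2).
\end{equation}
If $\zeta'$ vanished at a point $\rho'$ with $|\rho'-\rho|<1/M$, we would have
$F(\rho')=0$ and $|R(\rho')|>M$, which is false. Next, let $\tilde\rho$ be
another zero of $\zeta$ nearest to $\rho$, and suppose that
$\ell=|\tilde\rho-\rho|<1/M$. Both $\rho$ and $\tilde\rho$ are nearest zeros to
their midpoint $m$. Approaching $m$ from each end of the segment gives
$$\frac4\ell=\left|\frac1{m-\rho}-\frac1{m-\tilde\rho}\right|\leqslant2M,$$
a contradiction. This proves \eqref{e:rlower}, and so $S_{1/2}\leqslant2M$.

Let $|\gamma'-T|\leqslant1/2$ and $d=|\beta'-1/2|$. If $d\geqslant1/(2M)$, then
$L/d\leqslant2M^2$. Suppose that $d<1/(2M)$. Since $|R(\rho')|\leqslant M$, every
zero of $\zeta$ is at distance at least $1/M$ from $\rho'$. Hence
$|F(s)|\leqslant3M$ for $|s-\rho'|\leqslant1/(2M)$. By \eqref{e:line} and
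Schwarz's lemma,
\begin{equation}\label{e:schwarz}
\theta'(\gamma')\leqslant|F(1/2+i\gamma')|\leqslant6M^2d.
\end{equation}
So $L/d\ll M^2$ in both cases, and $V_{1/2}\ll M$.

Finally, let $Z(\gamma)=Z'(\tau)=0$, with $|\gamma-T|\leqslant1/2$ and
$|\gamma-\tau|\leqslant1/4$. Then $Z(\tau)\neq0$, so
$|F(1/2+i\tau)|=\theta'(\tau)\leqslant L$. Therefore
\begin{equation}\label{e:tau}
\frac1{|\gamma-\tau|}\leqslant|R(1/2+i\tau)|+L\leqslant M,
\end{equation}
and $U_{1/2}\ll M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the regularity of $\psi$, conditions (1), (2) and (4) say respectively that
$V_h$, $E_h$ and $U_h$ are $O(\psi(T))$, for either value of $h$. They are
therefore equivalent by Theorem \ref{t:local}, and together they imply (3).

Conversely, assume (3). The critical zeros of large height are then simple. The
first inequality in \eqref{e:tau} uses $R$ only on the critical line, and it
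gives (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rh}]
Under RH we have $S_h=L$. For either $h$, the upper limits of $E_h/L$, $V_h/L$
and $U_h/L$ as $T\to\infty$ are $1+\kappa$, $1+\delta^{-1/2}$ and
$1+\lambda^{-1}$. Now apply Theorem \ref{t:local}.
\end{proof}

\section{Proof of Theorem 2 and Corollaries 2, 3}

Here zeros off the line may cluster, so Proposition \ref{p:near} is not
available. We use the functional equation and two results from function theory.

\emph{Zalcman's lemma} \cite{Za}. If a family of holomorphic functions on the
unit disc is not normal, then there are members $G_n$, points $z_n$ in a compact
subset of the disc, and positive numbers $\epsilon_n\to0$, such that
$G_n(z_n+\epsilon_nz)$ converges locally uniformly to a nonconstant entire
function with bounded spherical derivative. Such a function has finite order.

\emph{Beurling's projection theorem} \cite[Chapter III, \S9]{GM}. Let $K$ be a
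compact subset of the closed unit disc which omits $0$ and meets every circle
$|z|=x$ with $\eta\leqslant x\leqslant1$. Then the harmonic measure of $K$ at
$0$, in the disc with $K$ removed, is at least that of the slit $[\eta,1]$. The
latter equals $1-\frac4\pi\arctan\sqrt\eta\geqslant1-2\sqrt\eta$.

\begin{prop}\label{p:normal}
Under the hypotheses of Theorem \ref{t:single}, the function
$$G(z)=\frac{F(1-s)}{F(s)},\qquad s=\rho+az,$$
is holomorphic for $|z|<1$, and it is bounded by an absolute constant for
$|z|\leqslant1/2$.
\end{prop}

\begin{proof}
From $\zeta(s)=\chi(s)\zeta(1-s)$ and Stirling's formula we have
\begin{equation}\label{e:G}
G(z)=\frac{\chi'}{\chi}(s)\frac{\zeta(s)}{\zeta'(s)}-1,\qquad
\frac{\chi'}{\chi}(s)=-\log\gamma+O(1).
\end{equation}
Thus $G$ is holomorphic and $G(0)=-1$. Since $\rho$ is critical,
$1-\bar s=\rho-a\bar z$, and so $G(z)\overline{G(-\bar z)}=1$. Hence $G$ has no
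zeros. If $G(z)=-1$, then $\zeta(s)=0$, and \eqref{e:G} gives
$|G'(z)|=a|\chi'(s)/\chi(s)|\leqslant2$.

A standard application of Zalcman's lemma shows that the zero-free holomorphic
functions with this last property form a normal family. Indeed, suppose not. The
limit function in the lemma has finite order and, by Hurwitz's theorem, no
zeros. So it is $e^Q$ for a nonconstant polynomial $Q$. For all but finitely
many integers $n$, the equation $Q(z)=(2n+1)\pi i$ has only simple roots. Thus
$e^Q$ takes the value $-1$ at a point where its derivative is nonzero. By
Hurwitz's theorem this point is a limit of points where
$G_n(z_n+\epsilon_nz)=-1$. At those points the derivative with respect to $z$
has modulus at most $2\epsilon_n\to0$, a contradiction.

Normality, together with $G(0)=-1$, gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:single}]
Put $\ell=\log(2/(a\log\gamma))\geqslant\log2$ and
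$$\Phi(z)=\frac{\zeta(s)}{(s-\rho)\zeta'(s)},\qquad s=\rho+\frac{az}2,\quad
|z|\leqslant1.$$
This function is holomorphic, and $\Phi(0)=1$. By Proposition \ref{p:normal} and
\eqref{e:G} we have $\zeta(s)/\zeta'(s)\ll1/\log\gamma$. Hence
$\log|\Phi|\leqslant C_1\ell$ on $|z|=1$, with $C_1$ absolute.

Let $\eta=2c/\ell^2$. Suppose that the set where $|\Phi|\leqslant2/3$ meets every
circle $|z|=x$ with $\eta\leqslant x\leqslant1$. Since $\log|\Phi|$ is
subharmonic, Beurling's theorem gives
$$0=\log|\Phi(0)|\leqslant(1-2\sqrt\eta)\log\frac23+2\sqrt\eta\,C_1\ell,$$
which is false if $c$ is small enough. So there is a radius $y$ with
$b\leqslant y\leqslant a/2$ such that
$$|(s-\rho)F(s)|<3/2\qquad(|s-\rho|=y).$$
By the argument principle, $\zeta$ has fewer than $3/2$ zeros inside this
circle, so $\rho$ is the only one. Thus $F(s)-1/(s-\rho)$ is holomorphic in the
disc, and its modulus is at most $5/(2y)$ by the maximum principle. This proves
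the first assertion.

Suppose now that another critical zero lies within $ca$ of $\rho$. By Rolle's
theorem there is a $\tau$ with $|\tau-\gamma|\leqslant ca$, $Z'(\tau)=0$ and
$Z(\tau)\neq0$. By \eqref{e:line} the number $F(1/2+i\tau)$ is real and nonzero,
so $G=1$ at the corresponding point. But $G(0)=-1$, and $G'\ll1$ on
$|z|\leqslant1/4$ by Proposition \ref{p:normal}. This is impossible for small
$c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:zhang}]
Take $C=2/c$, $\alpha=c/2$ and $a=C(\gamma^+-\gamma)$. The last assertion of
Theorem \ref{t:single} fails for this $a$. Hence $\zeta'$ vanishes within
distance $a$ of $1/2+i\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:off}]
We prove the formula at height $t=T$, with $L$, $w$ and $P$ as in Section 2. Let
$W$ be the expression inside the error term at this height. Write $P=P_0+P_1$,
where $P_0$ is the contribution of the critical zeros.

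By hypothesis, Theorem \ref{t:single} applies with $a\asymp1/L$ to each critical
zero $\rho$ with $|\gamma-T|<1$. So there is a $b_0\asymp1/L$ such that
$F(s)=1/(s-\rho)+O(L)$ for $|s-\rho|\leqslant2b_0$. In particular this disc
contains no other zero. For $|s-\rho|\leqslant b_0$ and $\tilde\beta\neq1/2$ it
follows that
$$|s-\tilde\rho|\geqslant\tfrac12|\rho-\tilde\rho|
\gg\max\left(1/L,\,|\tilde\beta-1/2|\right),$$
and so $P_1(s)\ll W$. By \eqref{e:cut},
$$P_0(s)=\frac{w(t)}{s-\rho}+O(W)\qquad(|s-\rho|\leqslant b_0).$$
The maximum principle now gives $P_0\ll W$ outside these discs.

On the segment $t=T$, $-1\leqslant\sigma\leqslant2$, we therefore have
$P_0(s)=1/(s-\rho)+O(W)$, with $\rho$ a nearest critical zero. There we also
have $P_1(s)=\sum^*1/(s-\tilde\rho)+O(L)$, because
$1-w(\tilde\gamma)\leqslant|s-\tilde\rho|$. Adding these and using \eqref{e:cut}
completes the proof.
\end{proof}

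\section{Proof of Theorem 3}

Condition (S) holds, so by Theorem \ref{t:main} the numbers $\delta_\psi$ and
$\lambda_\psi$ vanish together. Assume that both are positive. Then
\eqref{e:main} holds, and \eqref{e:rlower} gives $r(\rho)\gg1/\psi(\gamma)$ for
all zeros of large height. By hypothesis, the distance from a zero off the line
to any other zero, multiplied by $\psi$, tends to infinity. Hence Proposition
\ref{p:limit} applies to any sequence of critical zeros $\rho_k$ with
$\gamma_k\to\infty$, if we take $\epsilon_k=1/\psi(\gamma_k)$.

For the upper bound we may assume $\lambda_\psi<\infty$. Choose $\gamma_k$ and
$\tau_k$ with $|\tau_k-\gamma_k|/\epsilon_k\to\lambda_\psi$. The points
$(\tau_k-\gamma_k)/\epsilon_k$ stay away from the poles of $f_k$, and $f_k$
tends to $0$ at these points by \eqref{e:freal}. Thus the limit $g$ has a zero
$x_*=\pm\lambda_\psi$. By \eqref{e:gprime} we have
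$|g'(x_*)|\geqslant\lambda_\psi^{-2}$, and \eqref{e:asym} gives
$\delta_\psi\leqslant\lambda_\psi^2/2$.

For the lower bound we may assume $\delta_\psi<\infty$. Take a sequence of zeros
$\rho'$ realizing this lower limit, and write $\psi=\psi(\gamma')$. Let $D$ be
the smaller of $1$ and the distance from $\rho'$ to the zeros of $\zeta$. Then
$D\gg1/\psi$ and $|\beta'-1/2|=o(D)$, and $F(s)\ll\psi$ for
$|s-\rho'|\leqslant D/2$. As in \eqref{e:schwarz}, Schwarz's lemma gives
$$\log\gamma'\ll\frac{\psi\,|\beta'-1/2|}{D}\ll\frac{\log\gamma'}{\psi D}.$$
So there is a zero $\rho$ within $O(1/\psi)$ of $\rho'$. At large heights this
zero is critical, since otherwise $1-\bar\rho$ would be another zero within
$O(1/\psi)$ of it.

Apply Proposition \ref{p:limit} to these critical zeros. Along a subsequence the
rescaled points $\rho'$ converge to a zero $x_*$ of $g$, and \eqref{e:asym} gives
$\delta_\psi=1/(2|g'(x_*)|)$. Every zero of $g$ is a limit of rescaled zeros of
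$Z'$, so it is at distance at least $\lambda_\psi$ from every pole. Since
consecutive poles have a zero between them, they are at least $2\lambda_\psi$
apart. Therefore
$$|g'(x_*)|\leqslant2\sum_{j=1}^\infty\frac1{(2j-1)^2\lambda_\psi^2}
=\frac{\pi^2}{4\lambda_\psi^2},$$
and $\delta_\psi\geqslant2\lambda_\psi^2/\pi^2$. This proves Theorem
\ref{t:const}.

The two bounds for $|g'(x_*)|$ are equalities for $g(z)=1/z-1/\lambda_\psi$ and
for $g(z)=\frac{\pi}{2\lambda_\psi}\cot\frac{\pi z}{2\lambda_\psi}$
respectively. To improve either constant one would need further information on
which configurations of zeros actually occur.

\end{document}
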